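\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\ii}{\textup{i}}
\newcommand{\id}{\textup{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Int}{\textup{int}}
\newcommand{\Ext}{\textup{ext}}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title[A short proof on $2$-cycles of Siegel disks]{A short proof of the Fu--Yang--Zhang theorem on $2$-cycles of Siegel disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
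Fix a rotation number of bounded type. Fu, Yang and Zhang showed that the quadratic rational maps with a $2$-cycle of Siegel disks whose boundaries carry both critical points form a Jordan curve in parameter space. We give a short proof of their theorem, in which the maximum principle replaces the study of the area and the combinatorics of the Julia set. The proof also decides which critical point lies on which boundary, and so answers a question of theirs.
\end{abstract}


\maketitle

\section{Introduction}

The hyperbolic components of quadratic rational maps were classified by Rees \cite{Ree90} (see also \cite{Mil93}), and Epstein \cite{Eps00} determined which of those with two attracting cycles are bounded. One way to examine the boundary of a component is to move the multiplier of a cycle to the unit circle and to study the resulting one-dimensional slice. We consider slices in which this cycle has period two and is irrationally indifferent.

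Recall that a \emph{Siegel disk} is a periodic Fatou component on which the first return map is conformally an irrational rotation $\zeta\mapsto e^{2\pi\ii\theta}\zeta$ of the unit disk. Its rotation number $\theta$ has \emph{bounded type} if the partial quotients of $\theta$ are bounded. In the dynamical plane, the basic fact about such disks is Zhang's theorem \cite{Zha11} that their boundaries are uniform quasicircles.

In the parameter plane, one asks when two critical points lie on Siegel boundaries at the same time. Zakeri \cite{Zak99} found that for cubic polynomials with a fixed Siegel disk of bounded type this happens along a Jordan curve. Analogous results are due to Zhang \cite{Zha08} for quadratic rational maps with a fixed disk, to Fu, Yang and Zhang \cite{FYZ22} for quadratic rational maps with a $2$-cycle of disks, and to Fu, Hu and Muzician \cite{FHM24} for cubic polynomials with a $2$-cycle of disks. Starting from the Jordan property, Fu and Su \cite{FS26} recently showed that Zakeri's curve is a quasicircle.

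\medskip
Our subject is the theorem of \cite{FYZ22}. Throughout, $\theta\in(0,1)$ is an irrational number of bounded type, $\lambda=e^{2\pi\ii\theta}$, and $s$ is the square root of $1-\lambda$ with $\re s>0$. Up to conjugacy, the quadratic rational maps with a $2$-cycle of multiplier $\lambda$ are
\begin{equation}\label{equ:family}
f_\alpha(z)=\alpha\,\frac{1+\lambda z}{z+z^2},\qquad \alpha\in\C^*=\C\setminus\{0\}.
\end{equation}
The cycle is $\{0,\infty\}$, and we write $\Delta_\alpha^0$ and $\Delta_\alpha^\infty$ for the Siegel disks about these two points. The critical points of $f_\alpha$ are
\begin{equation}\label{equ:marking}
c_1=-\frac{1}{1+s}\qquad\text{and}\qquad c_2=-\frac{1}{1-s}.
\end{equation}
If $\Gamma\subset\C$ is a Jordan curve, then $\Gamma_{\Int}$ and $\Gamma_{\Ext}$ are its inside and its outside in $\C$.

\begin{mainthm}
The curves $\partial\Delta_\alpha^0$ and $\partial\Delta_\alpha^\infty$ vary continuously with $\alpha\in\C^*$ in the Hausdorff metric, and neither of them ever passes through both critical points. There is a Jordan curve $\Gamma\subset\C^*$ surrounding $0$ with the following properties.
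\begin{enumerate}
\item For $\alpha\in\Gamma$, we have $c_1\in\partial\Delta_\alpha^0$ and $c_2\in\partial\Delta_\alpha^\infty$.
\item For $\alpha\in\Gamma_{\Ext}$, we have $c_1\in\partial\Delta_\alpha^0$, and no critical point lies on $\partial\Delta_\alpha^\infty$.
\item For $\alpha\in\Gamma_{\Int}\setminus\{0\}$, we have $c_2\in\partial\Delta_\alpha^\infty$, and no critical point lies on $\partial\Delta_\alpha^0$.
\end{enumerate}
\end{mainthm}

In \cite{FYZ22} this is proved for some labelling of the critical points. The labelling is identified with \eqref{equ:marking} when $\theta\in(\frac16,\frac56)$, and it is asked whether \eqref{equ:marking} is correct for every $\theta$. The Main Theorem shows that it is.

The main difficulty is to show that a parameter in $\Gamma$ is determined by the conformal angle between the critical points. The proof in \cite{FYZ22} assigns addresses to all the Fatou components, constructs a quasiconformal conjugacy between two maps with the same angle, and shows by a density point argument in a quasi-Blaschke model that the Julia set has zero area. One could instead appeal to Lim's general theorem on the absence of invariant line fields \cite{Lim23}. We use neither result and make no estimate on the Julia set. The parameters with a given angle form a \emph{compact} set, and a quasiconformal conjugacy between two of them yields a holomorphic disk in this set through both. If one of the two has maximal modulus, the disk is constant. The addresses also turn out to be unnecessary, and a comparison of two moduli replaces the theorem on Thurston obstructions that \cite{FYZ22} uses to keep the critical points on different boundaries.

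Several ingredients are borrowed. The conformal angle comes from \cite{Zak99}. From \cite{FYZ22} we keep the normal form, its symmetry and its limit map, the deduction of continuity from Zhang's theorem (compare also \cite{BCR26}), and the correction by Dehn twists that starts the pullback argument of Thurston and Sullivan. The principle that a quasiconformal conjugacy class in a one-parameter family is a point or an open set goes back to \cite{MSS83}, and it appears for Siegel polynomials in \cite{Zak99}. Playing it against compactness is Sullivan's argument for the rigidity of real quadratic polynomials (see \cite[Chapter VI]{dMvS93}). Our observation is that this argument applies directly to the level sets of the angle. Apart from textbook material, the only results we quote are Theorems \ref{thm:Siegel} and \ref{thm:Zhang} below. Both concern a single dynamical plane, and \cite{FYZ22} also rests on Theorem \ref{thm:Zhang}.

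\medskip
The sections are arranged as follows. In \S\ref{sec:cycle} we show that each boundary carries at most one critical point (Lemma \ref{lem:one}) and moves continuously (Proposition \ref{prop:cont}). In \S\ref{sec:limit} we treat large and small $\alpha$, and obtain the labelling and the compactness of $\Gamma$ (Proposition \ref{prop:Gamma}). In \S\ref{sec:rigid} we prove that the angle is injective on $\Gamma$ (Proposition \ref{prop:inj}). The Main Theorem follows in \S\ref{sec:proof}.

\section{The cycle of Siegel disks}\label{sec:cycle}

In this section we collect the properties that hold for every $\alpha\in\C^*$. We write $\D$ for the unit disk and $\T$ for its boundary. Uniform convergence refers to the spherical metric.

\subsection{The normal form and the linearizing map}

\begin{lem}\label{lem:form}
A quadratic rational map $f$ belongs to the family \eqref{equ:family} if and only if $f(0)=f(-1)=\infty$, $f(\infty)=0$, and the cycle $\{0,\infty\}$ has multiplier $\lambda$. The critical points of $f_\alpha$ are $c_1$ and $c_2$, and
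\[
f_\alpha(c_1)=-\alpha(1+s)^2,\qquad f_\alpha(c_2)=-\alpha(1-s)^2.
\]
\end{lem}

\begin{proof}
The three prescribed values mean that $f(z)=(a+bz)/(z+z^2)$ with $a\neq 0$ and $a\neq b$, and then the multiplier is $b/a$. The critical points of $f_\alpha$ are the roots of $\lambda z^2+2z+1$. The rest follows from $\lambda=(1+s)(1-s)$.
\end{proof}

\begin{thm}[Siegel \cite{Sie42}; see \cite{Yoc95} for this form]\label{thm:Siegel}
There is $r=r(\theta)>0$ such that every univalent map $g:\D\to\C$ with $g(0)=0$ and $g'(0)=\lambda$ is conformally conjugate to $\zeta\mapsto\lambda\zeta$ on an invariant domain containing $\{|z|<r\}$.
\end{thm}

\begin{thm}[Zhang \cite{Zha11}]\label{thm:Zhang}
Given $d\geq 2$, there is $K=K(d,\theta)$ such that, for all rational maps of degree $d$, every fixed Siegel disk of rotation number $\theta$ is bounded by a $K$-quasicircle containing a critical point.
\end{thm}

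We apply Theorem \ref{thm:Zhang} to the fixed Siegel disks $\Delta_\alpha^0$ and $\Delta_\alpha^\infty$ of $f_\alpha^{\circ 2}$, with $K=K(4,\theta)$. Let $h_\alpha:\D\to\Delta_\alpha^0$ be the Riemann map with $h_\alpha(0)=0$ and $h_\alpha'(0)>0$. By quasiconformal reflection we extend it to a $K^2$-quasiconformal homeomorphism of $\EC$. It satisfies
\begin{equation}\label{equ:lin}
f_\alpha^{\circ 2}(h_\alpha(\zeta))=h_\alpha(\lambda\zeta)\qquad\text{for }\zeta\in\overline{\D}.
\end{equation}
In the same way $f_\alpha^{\circ 2}$ is conjugate to the rotation on $\overline{\Delta_\alpha^\infty}$. Hence $f_\alpha$ maps each closed disk homeomorphically onto the other, and every orbit of $f_\alpha^{\circ 2}$ on either boundary is dense in that boundary. A critical point of $f_\alpha^{\circ 2}$ is either critical for $f_\alpha$ or mapped by $f_\alpha$ to a critical point, so
\begin{equation}\label{equ:least}
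\{c_1,c_2\}\cap(\partial\Delta_\alpha^0\cup\partial\Delta_\alpha^\infty)\neq\emptyset.
\end{equation}

\subsection{Critical points on the boundaries}

Put $P_\alpha=\overline{\Delta_\alpha^0}\cup\overline{\Delta_\alpha^\infty}$ and $A_\alpha=\EC\setminus P_\alpha$.

\begin{lem}\label{lem:annulus}
The pole $-1$ lies in $A_\alpha$, and the two closed disks are disjoint. Thus $A_\alpha$ is an annulus of finite modulus.
\end{lem}

\begin{proof}
The map $f_\alpha$ omits $\infty$ on $\overline{\Delta_\alpha^\infty}$. It is injective on $\overline{\Delta_\alpha^0}$, where it takes the value $\infty$ at $0$. So $-1\notin P_\alpha$. If the closed disks met, the orbit of a common point would be dense in both boundaries. The disks would then be the two sides of one Jordan curve, and $P_\alpha$ would be the whole sphere.
\end{proof}

\begin{lem}\label{lem:one}
Neither $\partial\Delta_\alpha^0$ nor $\partial\Delta_\alpha^\infty$ contains both critical points.
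\end{lem}

\begin{proof}
Call the disks $\Delta$ and $\Delta'$, in either order, and suppose that $c_1,c_2\in\partial\Delta$. Both critical values lie on $\partial\Delta'$. So on the Jordan domain $D=\EC\setminus\overline{\Delta'}$ there is a univalent branch $G$ of $f_\alpha^{-1}$ with $G(\overline{\Delta})=\overline{\Delta'}$. The set $G(D)$ misses $\overline{\Delta}$, because $f_\alpha(\overline{\Delta})$ misses $D$. Therefore $G(A_\alpha)=G(D)\setminus\overline{\Delta'}$ is a subannulus of $A_\alpha$ which separates the two disks and has the same modulus as $A_\alpha$. By the equality case of Gr\"otzsch's inequality, $G(A_\alpha)=A_\alpha$. Then $f_\alpha(A_\alpha)=A_\alpha$, which contradicts $f_\alpha(-1)=\infty$.
\end{proof}

\subsection{Dependence on the parameter}

With $y=1/f_1(z)$, a computation gives $f_\alpha^{\circ 2}(z)=y\,(y+\lambda\alpha)/(y+\alpha)$. So if we put
\[
g_\alpha=f_\alpha^{\circ 2}\quad(\alpha\in\C^*)\qquad\text{and}\qquad g_\infty(z)=\lambda y=\frac{\lambda(z+z^2)}{1+\lambda z},
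\]
then $g_\alpha(z)$ is holomorphic in $(\alpha,z)$ near $(\C^*\cup\{\infty\})\times\{0\}$.

\begin{lem}\label{lem:compact}
Let $\alpha_n\in\C^*$ tend to $\alpha\in\C^*\cup\{\infty\}$. Then a subsequence of $(h_{\alpha_n})$ converges uniformly to a homeomorphism $h$ of $\EC$ which is conformal in $\D$ and satisfies $h(0)=0$, $h'(0)>0$ and $g_\alpha(h(\zeta))=h(\lambda\zeta)$ on $\overline{\D}$.
\end{lem}

\begin{proof}
The maps $g_{\alpha_n}$ converge to $g_\alpha$ uniformly near $0$, so they are univalent on a common disk about $0$. By Theorem \ref{thm:Siegel}, the domains $\Delta_{\alpha_n}^0$ contain a common disk about $0$. They also omit $-1$ and $\infty$. By the theorems of Schwarz and Koebe, $h_{\alpha_n}'(0)$ stays away from $0$ and $\infty$, and a subsequence of $(h_{\alpha_n})$ converges in $\D$ to a univalent map. A sequence of $K^2$-quasiconformal homeomorphisms of $\EC$ that converges at three points to distinct limits has a subsequence converging uniformly to a quasiconformal homeomorphism \cite[\S I.2]{Leh87}. This gives $h$. Equation \eqref{equ:lin} passes to the limit near $0$, and it extends to $\overline{\D}$ by the identity theorem and continuity.
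\end{proof}

\begin{prop}\label{prop:cont}
The map $\alpha\mapsto h_\alpha|_{\overline{\D}}$ is continuous on $\C^*$ for uniform convergence. In particular $\partial\Delta_\alpha^0=h_\alpha(\T)$ and $\partial\Delta_\alpha^\infty=f_\alpha(h_\alpha(\T))$ are continuous in $\alpha$.
\end{prop}

\begin{proof}
Let $\alpha_n\to\alpha\in\C^*$ and let $h$ be a limit given by Lemma \ref{lem:compact}. The domain $h(\D)$ is invariant under $f_\alpha^{\circ 2}$, so it lies in the Fatou component $\Delta_\alpha^0$. The map $h_\alpha^{-1}\circ h:\D\to\D$ commutes with an irrational rotation, hence equals $\zeta\mapsto t\zeta$ with $0<t\leq 1$. Taking limits in \eqref{equ:least}, we find a critical point in $h(\T)\cup f_\alpha(h(\T))$. Siegel disks contain no critical points, so $t=1$. Thus every such limit equals $h_\alpha$ on $\overline{\D}$.
\end{proof}

\section{The limit map and the marking}\label{sec:limit}

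In this section we locate the critical points, first near the two punctures of $\C^*$ and then everywhere. We use the familiar normal form $x\mapsto x+s+1/x$ of a quadratic map with a fixed point of multiplier $1$ (see \cite{Mil93}).

\begin{lem}\label{lem:ends}
If $|\alpha|$ is large, then $c_1\in\partial\Delta_\alpha^0$ and $c_2\notin P_\alpha$. If $|\alpha|$ is small, then $c_2\in\partial\Delta_\alpha^\infty$ and $c_1\notin P_\alpha$.
\end{lem}

\begin{proof}
Suppose that the first assertion fails along a sequence $\alpha_n\to\infty$. Pass to a subsequence with a limit $h$ as in Lemma \ref{lem:compact}, and put $Q=h(\overline{\D})$. On $Q$ the map $g_\infty$ is conjugate to the rotation, so its only fixed point there is $0$. Since $g_\infty(\infty)=\infty$, the invariant compact set $Q$ lies in $\C$.

In the affine coordinate $x=-(1+\lambda z)/s$, the map $g_\infty$ becomes $x\mapsto x+s+1/x$ and $c_2$ becomes $x=1$. On the right half-plane this map increases $\re x$ by at least $\re s>0$. So the orbit of $c_2$ tends to $\infty$, and $c_2\notin Q$.

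Now $\overline{\Delta_{\alpha_n}^0}\to Q$, while the critical values of $f_{\alpha_n}$ tend to $\infty$ by Lemma \ref{lem:form}. For large $n$, therefore, $\overline{\Delta_{\alpha_n}^0}$ contains neither $c_2$ nor a critical value. Hence $\overline{\Delta_{\alpha_n}^\infty}$ contains no critical point, $c_2\notin P_{\alpha_n}$, and $c_1\in\partial\Delta_{\alpha_n}^0$ by \eqref{equ:least}. This is a contradiction.

The involution $\tau(z)=1/(\lambda z)$ exchanges $0$ with $\infty$ and $c_1$ with $c_2$. Since $f_1\circ\tau=\lambda^2/f_1$, it conjugates $f_\alpha$ to $f_{1/(\lambda^3\alpha)}$. This gives the second assertion.
\end{proof}

We define
\[
E_1=\{\alpha\in\C^*:c_1\in\partial\Delta_\alpha^0\},\qquad
E_2=\{\alpha\in\C^*:c_2\in\partial\Delta_\alpha^\infty\},\qquad
\Gamma=E_1\cap E_2.
\]

\begin{prop}\label{prop:Gamma}
For every $\alpha\in\C^*$ we have $c_1\notin\partial\Delta_\alpha^\infty$ and $c_2\notin\partial\Delta_\alpha^0$. The set $\Gamma$ is compact, and $\EC\setminus\Gamma$ is the disjoint union of the two open sets
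\[
\Omega_\infty=(E_1\setminus E_2)\cup\{\infty\}\qquad\text{and}\qquad\Omega_0=(E_2\setminus E_1)\cup\{0\}.
\]
\end{prop}

\begin{proof}
Let $E'$ be the set of $\alpha\in\C^*$ with $c_1\in\partial\Delta_\alpha^\infty$ or $c_2\in\partial\Delta_\alpha^0$. The sets $E_1$, $E_2$ and $E'$ are closed in $\C^*$ by Proposition \ref{prop:cont}, and they cover $\C^*$ by \eqref{equ:least}. By Lemmas \ref{lem:annulus} and \ref{lem:one}, $E'$ is disjoint from $E_1\cup E_2$, which is nonempty by Lemma \ref{lem:ends}. As $\C^*$ is connected, $E'=\emptyset$.

It follows that $E_1\setminus E_2=\C^*\setminus E_2$ and $E_2\setminus E_1=\C^*\setminus E_1$ are open. By Lemma \ref{lem:ends} they contain punctured neighborhoods of $\infty$ and of $0$, respectively. So $\Omega_\infty$ and $\Omega_0$ are open, and the complement $\Gamma$ of their union is compact.
\end{proof}

\section{Rigidity of $f_\alpha$ for $\alpha\in\Gamma$}\label{sec:rigid}

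For $\alpha\in\Gamma$, the points $c_1$ and $f_\alpha(c_2)$ both lie on $\partial\Delta_\alpha^0$. The \emph{conformal angle} between them is
\[
\omega(\alpha)=\frac{h_\alpha^{-1}(f_\alpha(c_2))}{h_\alpha^{-1}(c_1)}\in\T.
\]
By Proposition \ref{prop:cont}, $\omega:\Gamma\to\T$ is continuous. In this section we prove that it is injective.

\subsection{The pullback argument}

\begin{lem}\label{lem:dense}
For $\alpha\in\Gamma$, the set $\bigcup_{n\geq 0}f_\alpha^{-n}(P_\alpha)$ is dense in $\EC$.
\end{lem}

\begin{proof}
The Fatou set is nonempty, hence dense, and by Sullivan's theorem each of its components is eventually periodic. So it suffices to show that the two Siegel disks are the only periodic components. We use the classification of these components and their relation to the critical orbits \cite{Mil06}. Both critical orbits lie in $\partial A_\alpha$, which is part of the Julia set. So there is no attracting or parabolic basin, and any other rotation domain $W$ satisfies $W\subset A_\alpha$ and $\partial W\subset\partial A_\alpha$. This forces $W=A_\alpha$. But the component containing $-1$ is mapped to $\Delta_\alpha^\infty$ and so is not periodic.
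\end{proof}

\begin{lem}\label{lem:qc}
If $\alpha,\beta\in\Gamma$ and $\omega(\alpha)=\omega(\beta)$, then there is a quasiconformal homeomorphism $\Phi$ of $\EC$ which fixes $0$ and $\infty$, is conformal in $\Delta_\alpha^0\cup\Delta_\alpha^\infty$, and satisfies $\Phi\circ f_\alpha=f_\beta\circ\Phi$.
\end{lem}

\begin{proof}
We write $f$, $\Delta^0$, $\Delta^\infty$, $P$, $A$ for the objects belonging to $\alpha$.

\smallskip
\emph{Step 1: a conjugacy on $P$.} On $\overline{\Delta^0}$ put $\varphi(z)=h_\beta(\eta\,h_\alpha^{-1}(z))$, where $\eta\in\T$ is chosen so that $\varphi(c_1)=c_1$. Extend $\varphi$ to $\overline{\Delta^\infty}$ by setting $\varphi(f(z))=f_\beta(\varphi(z))$ for $z\in\overline{\Delta^0}$. Then $\varphi:P\to P_\beta$ is a homeomorphism which fixes $0$ and $\infty$ and is conformal in the two disks. By \eqref{equ:lin}, $\varphi\circ f=f_\beta\circ\varphi$ on all of $P$. In particular $\varphi(f(c_1))=f_\beta(c_1)$, and the equality of the angles says that $\varphi(f(c_2))=f_\beta(c_2)$.

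Let $\ME$ be the set of quasiconformal homeomorphisms of $\EC$ that extend $\varphi$. It is nonempty, because the boundary values of $\varphi$ are quasisymmetric maps between pairs of disjoint quasicircles, and such maps can be interpolated quasiconformally in the annulus \cite[\S 2.3]{BF14}.

\smallskip
\emph{Step 2: lifts.} Up to M\"obius changes of coordinate in source and target, $f$ and $f_\beta$ are both $z\mapsto z^2$. Each $\phi\in\ME$ sends the critical values of $f$ to those of $f_\beta$. So it has exactly two lifts, that is, homeomorphisms $\psi$ with $f_\beta\circ\psi=\phi\circ f$. They have the same maximal dilatation as $\phi$, and they differ by precomposition with the deck involution $\sigma$ of $f$. On each of the two disks $\varphi$ solves the same equation, so by uniqueness of lifts it agrees there with exactly one of them. Let $L\phi$ be the lift that equals $\varphi$ on $\overline{\Delta^0}$. On $\overline{\Delta^\infty}$, either $L\phi$ or $(L\phi)\circ\sigma$ equals $\varphi$.

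\smallskip
\emph{Step 3: there is $\phi_0\in\ME$ such that $L\phi_0$ is isotopic to $\phi_0$ rel $P$.} Choose a compact annulus $R\subset A$ with smooth boundary whose complementary components are disks $D^0\supset\overline{\Delta^0}$ and $D^\infty\supset\overline{\Delta^\infty}$. Each of these contains one critical value. So $R'=f^{-1}(R)$ is an annulus covering $R$ twice. It lies in $A$ and separates $f^{-1}(D^\infty)\supset\overline{\Delta^0}$ from $f^{-1}(D^0)\supset\overline{\Delta^\infty}$. Take smooth, positively oriented coordinates $(u,v)\in\R/\Z\times[0,1]$ on $R$ and on $R'$, such that $f(u,v)=(2u,v)$ and $v=0$ on $\partial D^\infty$. Define quasiconformal homeomorphisms of $\EC$ by
\[
T=\begin{cases}
\id&\text{on }D^\infty,\\
(u+v,\,v)&\text{on }R,\\
\id&\text{on }D^0,
\end{cases}
\qquad\qquad
S=\begin{cases}
\id&\text{on }f^{-1}(D^\infty),\\
(u+v/2,\,v)&\text{on }R',\\
\sigma&\text{on }f^{-1}(D^0).
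\end{cases}
\]
Then $f\circ S=T\circ f$, and hence
\begin{equation}\label{equ:twist}
L(\phi\circ T^{k})=(L\phi)\circ S^{k}\qquad\text{for }\phi\in\ME,\ k\in\Z.
\end{equation}
The maps $T$ and $S^2$ are Dehn twists about core curves of $A$. They have the same sense, since the sense of a twist depends only on the orientation of the sphere. So $S^2\simeq T$, where $\simeq$ denotes isotopy rel $P$.

Take any $\phi\in\ME$. Since $S=\sigma$ on $\overline{\Delta^\infty}$, Step 2 and \eqref{equ:twist} show that one of $L\phi$ and $L(\phi\circ T)$ belongs to $\ME$. Replacing $\phi$ by $\phi\circ T$ if necessary, we may assume that $L\phi\in\ME$. The mapping class group of the closed annulus $\overline{A}$ rel boundary is generated by $T$ \cite[Proposition 2.4]{FM12}, so $L\phi\simeq\phi\circ T^{k}$ for some $k\in\Z$. Then $\phi_0=\phi\circ T^{2k}$ satisfies
\[
L\phi_0=(L\phi)\circ S^{2k}\simeq\phi\circ T^{k}\circ T^{k}=\phi_0.
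\]

\smallskip
\emph{Step 4: the limit.} Put $\phi_{n+1}=L\phi_n$. We claim that $\phi_{n+1}$ lies in $\ME$ and is isotopic to $\phi_n$ rel $f^{-n}(P)$. For $n=0$ this is Step 3. An isotopy from $\phi_n$ to $\phi_{n+1}$ rel $f^{-n}(P)$ is stationary at the critical values, so it lifts to an isotopy rel $f^{-n-1}(P)$ starting at $\phi_{n+1}$. This isotopy ends at a lift of $\phi_{n+1}$ which equals $\varphi$ on $P$, that is, at $\phi_{n+2}$. The claim follows by induction.

The $\phi_n$ have the same maximal dilatation and agree on $P$, so every subsequence has a further subsequence converging uniformly to a quasiconformal homeomorphism. At each point of the increasing union $\bigcup_n f^{-n}(P)$ the sequence $(\phi_n)$ is eventually constant. By Lemma \ref{lem:dense} all these limits therefore coincide, and $\phi_n\to\Phi\in\ME$. Letting $n\to\infty$ in $f_\beta\circ\phi_{n+1}=\phi_n\circ f$ completes the proof.
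\end{proof}

\subsection{The maximum principle}

\begin{prop}\label{prop:inj}
The map $\omega:\Gamma\to\T$ is injective.
\end{prop}

\begin{proof}
Let $Z$ be a nonempty fiber of $\omega$. It is compact by Proposition \ref{prop:Gamma}, so we can choose $\alpha\in Z$ of maximal modulus. We show that every $\beta\in Z$ equals $\alpha$.

Let $\Phi$ be the conjugacy of Lemma \ref{lem:qc}. It fixes $0$ and $\infty$, hence also the remaining pole $-1$. Its Beltrami coefficient $\mu$ is $f_\alpha$-invariant and vanishes in $\Delta_\alpha^0\cup\Delta_\alpha^\infty$. For $t$ in the domain $B=\{t\in\C:|t|\,\|\mu\|_\infty<1\}$, let $\Phi_t$ be the quasiconformal homeomorphism with Beltrami coefficient $t\mu$ that fixes $0$, $-1$ and $\infty$. Then $\Phi_0=\id$, $\Phi_1=\Phi$, and $t\mapsto\Phi_t(z)$ is holomorphic for each $z$ \cite{AB60}.

Since $t\mu$ is invariant, $\Phi_t\circ f_\alpha\circ\Phi_t^{-1}$ is a quadratic rational map. Its cycle $\{0,\infty\}$ has multiplier $\lambda$, because $\Phi_t$ is conformal near $0$. By Lemma \ref{lem:form},
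\[
\Phi_t\circ f_\alpha\circ\Phi_t^{-1}=f_{a(t)}
\]
for some $a(t)\in\C^*$, and $a(0)=\alpha$, $a(1)=\beta$. The point $\Phi_t(c_j)$ belongs to $\{c_1,c_2\}$ and is continuous in $t$, so it equals $c_j$. Hence $a(t)=\Phi_t(f_\alpha(c_1))/f_1(c_1)$ is holomorphic in $B$.

The conjugacy $\Phi_t$ maps $\Delta_\alpha^0$ and $\Delta_\alpha^\infty$ conformally onto $\Delta_{a(t)}^0$ and $\Delta_{a(t)}^\infty$, and it fixes $c_1$ and $c_2$. So $a(t)\in\Gamma$. Moreover $h_{a(t)}^{-1}\circ\Phi_t\circ h_\alpha$ is a rotation of $\overline{\D}$, so $\omega(a(t))=\omega(\alpha)$. Thus $a(B)\subset Z$, and $|a|$ attains its maximum at $t=0$. It follows that $a$ is constant and $\beta=\alpha$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

The continuity of the boundaries is Proposition \ref{prop:cont}, and Lemma \ref{lem:one} says that neither boundary contains both critical points.

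By Propositions \ref{prop:Gamma} and \ref{prop:inj}, the compact set $\Gamma$ disconnects the sphere and $\omega$ maps it homeomorphically onto a compact subset of $\T$. By Borsuk's separation theorem (or Alexander duality), whether a compact subset of the plane disconnects the sphere depends only on its homeomorphism type \cite[Chapter VI]{HW41}. A proper compact subset of $\T$ does not disconnect the sphere. Hence $\omega(\Gamma)=\T$, and $\Gamma$ is a Jordan curve.

The two components of $\EC\setminus\Gamma$ must then be the open sets $\Omega_0\ni 0$ and $\Omega_\infty\ni\infty$ of Proposition \ref{prop:Gamma}. So $\Gamma$ surrounds $0$, and
\[
\Gamma=E_1\cap E_2,\qquad\Gamma_{\Ext}=E_1\setminus E_2,\qquad\Gamma_{\Int}\setminus\{0\}=E_2\setminus E_1.
\]
Since $c_1\notin\partial\Delta_\alpha^\infty$ and $c_2\notin\partial\Delta_\alpha^0$ for all $\alpha$, these three equalities give (a), (b) and (c). \qed

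\begin{thebibliography}{dMvS93}

\bibitem[AB60]{AB60}
L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. (2) \textbf{72} (1960), 385--404.

\bibitem[BCR26]{BCR26}
X. Buff, A. Ch\'eritat and P. Roesch, \emph{Biggest bounded type Siegel disks of monic polynomials include those that stick to all critical points}, arXiv:2606.24833, 2026.

\bibitem[BF14]{BF14}
B. Branner and N. Fagella, \emph{Quasiconformal surgery in holomorphic dynamics}, Cambridge University Press, 2014.

\bibitem[dMvS93]{dMvS93}
W. de Melo and S. van Strien, \emph{One-dimensional dynamics}, Springer, 1993.

\bibitem[Eps00]{Eps00}
A. L. Epstein, \emph{Bounded hyperbolic components of quadratic rational maps}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 727--748.

\bibitem[FHM24]{FHM24}
Y. Fu, J. Hu and O. Muzician, \emph{Cubic polynomials with a $2$-cycle of Siegel disks}, arXiv:2410.16728, 2024.

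\bibitem[FM12]{FM12}
B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FS26]{FS26}
Y. Fu and W. Su, \emph{Quasicircularity of the Zakeri curve and capture component boundaries}, arXiv:2610.34225, 2026.

\bibitem[FYZ22]{FYZ22}
Y. Fu, F. Yang and G. Zhang, \emph{Quadratic rational maps with a $2$-cycle of Siegel disks}, J. Geom. Anal. \textbf{32} (2022); arXiv:2012.10818.

\bibitem[HW41]{HW41}
W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem[Leh87]{Leh87}
O. Lehto, \emph{Univalent functions and Teichm\"uller spaces}, Springer, 1987.

\bibitem[Lim23]{Lim23}
W. R. Lim, \emph{Rigidity of J-rotational rational maps and critical quasicircle maps}, arXiv:2308.07217, 2023.

\bibitem[Mil93]{Mil93}
J. Milnor, \emph{Geometry and dynamics of quadratic rational maps}, Experiment. Math. \textbf{2} (1993), 37--83.

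\bibitem[Mil06]{Mil06}
J. Milnor, \emph{Dynamics in one complex variable}, third edition, Princeton University Press, 2006.

\bibitem[MSS83]{MSS83}
R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 193--217.

\bibitem[Ree90]{Ree90}
M. Rees, \emph{Components of degree two hyperbolic rational maps}, Invent. Math. \textbf{100} (1990), 357--382.

\bibitem[Sie42]{Sie42}
C. L. Siegel, \emph{Iteration of analytic functions}, Ann. of Math. (2) \textbf{43} (1942), 607--612.

\bibitem[Yoc95]{Yoc95}
J.-C. Yoccoz, \emph{Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques}, Ast\'erisque \textbf{231} (1995), 3--88.

\bibitem[Zak99]{Zak99}
S. Zakeri, \emph{Dynamics of cubic Siegel polynomials}, Comm. Math. Phys. \textbf{206} (1999), 185--233.

\bibitem[Zha08]{Zha08}
G. Zhang, \emph{Dynamics of Siegel rational maps with prescribed combinatorics}, arXiv:0811.3043, 2008.

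\bibitem[Zha11]{Zha11}
G. Zhang, \emph{All bounded type Siegel disks of rational maps are quasi-disks}, Invent. Math. \textbf{185} (2011), 421--466.

\end{thebibliography}

\end{document}
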